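# Positional information in continuous attractor neural networks survives strong disorder but falls short of the Fisher bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous attractor neural networks are known to tolerate a moderate random background in their connectivity. We study backgrounds of arbitrary strength $g$ in the model of Kühn and Monasson, without assuming replica symmetry. We prove an exact formula for the mean Fisher information per neuron. It is positive for every $g$ and is of order $1/g$ at strong disorder, where it no longer measures what can be decoded. The mutual information between the position and the activity of $N$ neurons is then $\frac12\ln N-\ln g+O(\ln\ln g)$, whereas the Fisher information predicts $\frac12\ln N-\frac12\ln g+O(1)$. The population vector has squared error of order $g^2/N$, and no decoder does better by more than a power of $\ln g$, even if it knows every synapse.

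## I. Introduction

Continuous attractor neural networks (CANN) go back to Amari [1] and are a standard description of how neurons represent a direction or a position. They rely on a translation symmetry that real circuits have only approximately. Random deviations from it pin the bump of activity [2]. Other maps stored in the same synapses act as a disordered background, which at high load turns the network into a spin glass [3].

Kühn and Monasson [4] quantified the cost of such a background. Assuming replica symmetry, they computed the disorder-averaged Fisher information and showed that it is flat in the disorder strength $g$ at $g=0$. They obtained the mutual information from it through the relation of Brunel and Nadal [5]. They left the glassy regime open, expecting the Fisher information to be close to zero there. Later studies treat phase diagrams [6], irregular place fields [7] and imprecise readout weights [8]. To our knowledge, none determines the information at strong disorder.

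We solve this problem in two steps. First, a sum rule reduces the mean Fisher information to the activity profile. This gives a rigorous formula for all $g$, which contains that of [4] as a special case. Second, we show that at large $g$ the mean is dominated by rare networks, and we determine the decodable information up to logarithmic corrections. Fisher information is known to be misleading for small or noisy populations [9,10]. The failure found here persists as $N\to\infty$.

The mechanism has precedents in the Sherrington–Kirkpatrick (SK) model. Replica theory predicts that its susceptibility is not self-averaging [11] and that its magnetization jumps on all scales [12]. Stability is known to suppress small local fields [13]. These works guided our estimates, but the proofs do not rely on them.

Section II introduces the model and gives the mean Fisher information. Section III treats strong disorder, and Sec. IV discusses the results. The longer proofs are in the appendices.

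## II. Model and methods

### A. Distribution of the activity

The neurons $i\in\mathbb Z_N$ have place fields at $r_i=i/N$ on a ring of unit length, and states $n_i\in\{0,1\}$. Global inhibition fixes $\sum_in_i=M=\lfloor fN\rfloor$, with $0<f<1$. Given the position $\xi$, which is uniform on the ring,

$$
P_J(n|\xi)=\frac1{Z_J(\xi)}\exp\Big[H_J(n)+\frac1{2N}\sum_{i,j}K(r_i-r_j)n_in_j+\sum_iU(\xi-r_i)n_i\Big].\tag{1}
$$

Here $H_J(n)=\sum_{i<j}J_{ij}n_in_j$, and the $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $\gamma^2/N$, with $J_{ii}=0$. Setting $\gamma=\sqrt2\,g$ gives the normalization of the saddle-point equations in [4].

We assume that $U$ is even, $C^2$ and strictly decreasing on $[0,\frac12]$, and that $K$ is even, bounded and nonincreasing on $[0,\frac12]$. This covers the periodized Gaussian input and the rectangular kernel of [4].

We write $\langle\cdot\rangle$ for the average over independent replicas $n^1,n^2,\dots$ drawn from (1), and $\mathbb E$ for the average over $J$. Constants $c,C>0$ depend only on $f,U,K$. The limit $N\to\infty$ is taken at fixed $\gamma$.

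Shifting $\xi$ by $1/N$ only relabels the neurons, and a smaller shift changes each probability (1) by a bounded factor. It therefore suffices to prove our upper bounds at $\xi=0$.

### B. Information measures and a sum rule

The score, the Fisher information and its mean per neuron are

$$
S=\sum_iU'(\xi-r_i)(n_i-\langle n_i\rangle),\qquad \mathcal I_J(\xi)=\langle S^2\rangle,\qquad \mathcal I_N=\frac1N\mathbb E\int\mathcal I_J(\xi)\,d\xi .
$$

Let $I_{\rm MI}$ be the mutual information between $\xi$ and $n$ at given $J$, averaged over $J$. The large-$N$ relation used in [4] is

$$
I_{\rm MI}\simeq\frac12\int d\xi\,\ln\frac{\mathbb E\,\mathcal I_J(\xi)}{2\pi e}.\tag{2}
$$

Since $\partial_\xi^2\ln Z_J=\mathcal I_J+\sum_iU''(\xi-r_i)\langle n_i\rangle$ and $Z_J$ is periodic, every network satisfies

$$
\int\mathcal I_J(\xi)\,d\xi=-\int d\xi\sum_iU''(\xi-r_i)\langle n_i\rangle .\tag{3}
$$

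Thus $\mathcal I_N$ can be computed from the activity profile alone, without the covariances.

### C. Disorder-averaged profile

For a probability measure $\mu$ on $[0,1]$, put $\omega(q)=\mu([0,q])$. Let $\Phi=\Phi_\mu$ solve the Parisi equation

$$
\partial_q\Phi=-\frac{\gamma^2}2\big(\Phi_{yy}+\omega\,\Phi_y^2\big),\qquad\Phi(1,y)=\ln\big(1+e^{y-\gamma^2/2}\big).\tag{4}
$$

For a field $h$ on the ring, define

$$
\mathcal P(\mu,h)=\int\Phi_\mu(0,h(x))\,dx+\frac{\gamma^2}4\int q^2d\mu,\qquad W(h)=\min_\mu\mathcal P(\mu,h),
$$

and let $W^*(T)=\sup_h[\int hT-W(h)]$. Appendix A shows that the activity profile, centered at $\xi$, concentrates on the maximizers of

$$
\mathcal F(T)=\int UT+\frac12\int T\,(K*T)-W^*(T),\qquad 0\le T\le1,\quad\int T=f.\tag{5}
$$

### D. Mean Fisher information at arbitrary disorder

Let $\kappa$ be the largest Fourier coefficient of $K$ at nonzero frequency.

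**Theorem 1.** Let $\gamma>0$.

(i) Every maximizer $T$ of (5) is even, $C^1$ and nonincreasing on $[0,\frac12]$. For some constant $\lambda$,

$$
T(x)=\Phi_y(0,h(x)),\qquad h=U+K*T+\lambda,\tag{6}
$$

where $\mu$ minimizes $\mathcal P(\cdot,h)$. With $\chi(x)=\Phi_{yy}(0,h(x))$,

$$
T'=\chi\,(U'+K*T'),\qquad \mathcal I[T]:=\int U'T'\ \ge\int\chi\,U'^2>0.\tag{7}
$$

(ii) Every limit point of $\mathcal I_N$ lies between the smallest and the largest value of $\mathcal I[T]$ over the maximizers. If $\kappa<\max(4,\sqrt{2\pi}f\gamma)$, the maximizer is unique and

$$
\lim_{N\to\infty}\mathcal I_N=\int U'\,(\chi^{-1}-K)^{-1}U',\tag{8}
$$

where the convolution operator $K$ acts on odd functions. For any $K$ and a Gaussian input of fixed area, $\mathcal I_N\to\mathcal I[T]$ for all but countably many input widths.

(iii) If $\gamma<4$, then $\mu$ is a point mass.

(iv) If $\gamma\ge1$, then $c/\gamma\le\chi\le C/\gamma$. For large $\gamma$,

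$$
\lim_{N\to\infty}\mathcal I_N=\Big(f-\int q\,d\mu\Big)\int U'^2+O(\gamma^{-2}),\qquad \frac c\gamma\le f-\int q\,d\mu\le\frac C\gamma .
$$

The proof is in Appendix A. For $\mu=\delta_q$, Eq. (6) reduces to the saddle-point equations of [4], and $\chi$ is the single-neuron variance. Equation (8) is then their formula without its "indirect" term, which they argued to be negligible. At stronger disorder the formula keeps its form, with the variance replaced by the Parisi susceptibility $\chi$.

## III. Strong disorder and readout

A decoder is a map $n\mapsto\hat\xi$. Its error is the squared distance between $\hat\xi$ and $\xi$ along the ring, averaged over $\xi$, $J$ and $n$. The population vector [14] is the decoder

$$
\hat\xi=\frac1{2\pi}\arg\sum_jn_je^{2\pi\mathrm i r_j}.
$$

From now on $L=\ln\gamma$.

**Theorem 2.** There is $\gamma_0$ such that the following holds for $\gamma\ge\gamma_0$ and $N\ge N_0(\gamma)$.

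(i) The mutual information satisfies

$$
\tfrac12\ln N-\ln\gamma-C\ \le\ I_{\rm MI}\ \le\ \tfrac12\ln N-\ln\gamma+\tfrac92\ln L+C.\tag{9}
$$

(ii) The population vector has error at most $C\gamma^2/N$. Every decoder that does not depend on $J$ has error at least $c\gamma^2/N$. Every decoder that may depend on $J$ has error at least $c\gamma^2/(NL^9)$.

(iii) For every $\xi$, with probability at least $1-CL^{-1/2}$ over $J$,

$$
\mathcal I_J(\xi)\le NL^{10}/\gamma^2 .
$$

By Theorem 1, the right side of (2) is $\frac12\ln N-\frac12\ln\gamma+O(1)$. It therefore overestimates the information by $\frac12\ln\gamma+O(\ln\ln\gamma)$.

### A. Size of the score

Call a vector $u$ admissible if $u_{-i}=-u_i$ and $|u_i|\le1$, and put $X_u=N^{-1/2}\sum_iu_in_i$. Appendices B and C prove the following.

**Proposition 3.** For $\gamma\ge\gamma_0$ and $N\ge N_0(\gamma)$,

$$
\mathbb E\langle|S|\rangle\le C\sqrt N\,L^{9/2}/\gamma\quad\text{for all }\xi,\tag{10}
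$$

$$
\mathbb E\langle X_u^2\rangle\le2\quad\text{at }\xi=0,\text{ for all admissible }u.\tag{11}
$$

The mean absolute score is thus far below its root mean square, which is of order $\sqrt{N/\gamma}$. We now deduce Theorem 2.

### B. Limits on all decoders

For a smooth family $p(n|\xi)$, consider Shtarkov's sum [15]. The maximum of a function on the ring is at most its mean plus its total variation, so

$$
\mathcal N:=\sum_n\max_\xi p(n|\xi)\le1+\int d\xi\sum_n|\partial_\xi p(n|\xi)|.\tag{12}
$$

The mutual information is at most the mean relative entropy of $p(\cdot|\xi)$ with respect to any fixed distribution. Choosing $\max_\xi p(n|\xi)/\mathcal N$ bounds it by $\ln\mathcal N$. Also, any decoder satisfies

$$
{\rm Prob}(|\hat\xi-\xi|\le\epsilon)=\sum_n\int_{|\xi-\hat\xi(n)|\le\epsilon}p(n|\xi)\,d\xi\le2\epsilon\,\mathcal N .
$$

Averaging over $J$ and taking $\epsilon=1/(4\mathbb E\mathcal N)$ shows that the error is at least $1/[32(\mathbb E\mathcal N)^2]$.

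For $p=P_J$, Eqs. (10) and (12) give $\mathbb E\mathcal N\le C\sqrt NL^{9/2}/\gamma$. This proves the last claim of (ii) and, by Jensen's inequality, the upper bound in (9).

For decoders that ignore $J$, take $p=\mathbb EP_J$. Because the total activity is fixed, shifting all couplings of one neuron is equivalent to applying a field to it. Define

$$
\partial_i=\frac1{M-1}\sum_{j\ne i}\frac\partial{\partial J_{ij}},\qquad\zeta_i=\frac N{\gamma^2(M-1)}\sum_jJ_{ij}.\tag{13}
$$

Then $\partial_iH_J(n)=n_i$, and Gaussian integration by parts reads $\mathbb E\,\partial_iG=\mathbb E\,\zeta_iG$. The covariance matrix of $\zeta$ has norm at most $C/\gamma^2$.

Since $\partial_\xi P_J=\sum_iU'(\xi-r_i)\,\partial_iP_J$, we obtain

$$
\sum_n|\partial_\xi p|\le\mathbb E\Big|\sum_iU'(\xi-r_i)\zeta_i\Big|\le C\sqrt N/\gamma .
$$

By (12), this proves the second claim of (ii).

### C. Linear readout

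At $\xi=0$, write $N^{-1}\sum_jn_je^{2\pi\mathrm ir_j}=t+\mathrm iX_u/\sqrt N$, with $u_j=\sin2\pi r_j$. By Theorem 1, the real part $t$ concentrates on

$$
\int T\cos2\pi x=-\frac1{2\pi}\int T'\sin2\pi x\ \ge\ \frac1{2\pi}\int\chi\,|U'\sin2\pi x|\ \ge\ \frac c\gamma .
$$

The probability that $t$ is below half this value is exponentially small in $N$ (Appendix A2). Otherwise $|\hat\xi|\le C\gamma|X_u|/\sqrt N$, and (11) gives the first claim of (ii).

For each $J$, the mutual information is at least minus the differential entropy of $\xi-\hat\xi$. That entropy is at most the entropy of a Gaussian with the same second moment. Jensen's inequality now gives the lower bound in (9).

### D. Fisher information of a typical network

Set $\epsilon=\gamma/(L^5\sqrt N)$. By (10), the total variation distance between $P_J(\cdot|\xi+\epsilon)$ and $P_J(\cdot|\xi-\epsilon)$ has mean at most $CL^{-1/2}$. With probability at least $1-CL^{-1/2}$ it is therefore at most $\frac14$. In that case

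$$
\mathcal B:=\sum_n\sqrt{P_J(n|\xi+\epsilon)P_J(n|\xi-\epsilon)}\ge\tfrac34 .
$$

Let $R_\pm=\sum_i[U(\xi\pm\epsilon-r_i)-U(\xi-r_i)]n_i$. Uniformly in $n$,

$$
R_\pm=\pm\epsilon\sum_iU'(\xi-r_i)n_i+\tfrac12\epsilon^2\sum_iU''(\xi-r_i)n_i+o(1).
$$

The profile is unique at large $\gamma$. The second term is therefore within any fixed tolerance of a constant, except on a set of exponentially small weight. This set is negligible in the averages below, because $R_\pm=O(\sqrt N)$. Hence, in probability,

$$
\mathcal B^{-2}=\frac{\langle e^{R_+}\rangle\langle e^{R_-}\rangle}{\langle e^{(R_++R_-)/2}\rangle^2}=(1+o(1))\big\langle\cosh\epsilon(S^1-S^2)\big\rangle\ge(1+o(1))(1+\epsilon^2\mathcal I_J).
$$

Since $\mathcal B^{-2}\le16/9<2$, we get $\mathcal I_J\le\epsilon^{-2}$. This proves (iii) and completes Theorem 2.

## IV. Discussion and outlook

No finite amount of disorder erases the positional code. By Theorem 1 the mean Fisher information stays extensive. The activity profile also keeps a positive first Fourier coefficient, so the population vector converges to the true position at every $g$.

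At strong disorder, however, the mean Fisher information is misleading. It suggests that a given precision can be maintained by increasing $N$ in proportion to $g$. Theorem 2 shows that $N$ must grow as $g^2$, up to logarithms. Relation (2) fails at any large $N$, and a typical network has far less Fisher information than the mean. Learning the couplings is of little use to a downstream area, since it gains at most $O(\ln\ln g)$ nats over the population vector.

Several questions remain. We do not claim that the powers of $\ln g$ are optimal. Theorem 2 holds for fixed $U$ and $K$, and does not locate the value of $g$ at which (2) first fails. Finally, all results concern the equilibrium distribution (1), which a glassy network may reach only slowly.

## Appendix A: Thermodynamic limit

### 1. The Parisi equation

Substitute $\Phi=y/2+\Psi(q,(y+a(q))/2)+b(q)$, with $a'=-\gamma^2\omega/2$ and $b'=-\gamma^2\omega/8$. This turns (4) into the Parisi equation of the SK model at inverse temperature $\gamma/2$, so its standard properties [16] carry over. The solution is smooth in $y$ and Lipschitz in $\omega\in L^1$. Moreover, $\Phi_y$ increases from $0$ to $1$, and $0<\Phi_{yy}\le\frac14$.

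Let $dY_q=\gamma^2\omega\,\Phi_y\,dq+\gamma\,dB_q$, where $B$ is a Brownian motion and $Y_0=h(x)$ with $x$ uniform. Denote the average over this process by $\mathsf E$. By Itô's formula, $m_q=\Phi_y(q,Y_q)$ is a martingale, and $\Gamma(q)=\mathsf E\,m_q^2$ obeys

$$
\Gamma'=\gamma^2\,\mathsf E\,\Phi_{yy}^2,\qquad\frac d{dq}\mathsf E\,\Phi_{yy}=-\omega\,\Gamma'.\tag{A1}
$$

Linearizing (4) gives $\delta\mathcal P=\frac{\gamma^2}2\int(\Gamma(q)-q)\,\delta\omega(q)\,dq$. Every point in the support of a minimizing $\mu$ therefore minimizes $s\mapsto\int_s^1(\Gamma(q)-q)\,dq$. Since $0<\Gamma<1$, such a point is interior, and

$$
\Gamma(q)=q\quad\text{on the support of }\mu.\tag{A2}
$$

The same argument shows that allowing measures on a longer interval does not lower the minimum. For $\gamma<4$, Eq. (A1) gives $\Gamma'<1$, so (A2) has only one solution. This proves Theorem 1(iii).

### 2. Concentration of the profile

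We use the following Parisi formula ([17], Corollary 8.3, in the form recalled in [18]). Take $N'$ spins $\tau\in\mathbb R^\nu$ with a finite, compactly supported prior $p$. Let the Hamiltonian be a centered Gaussian with covariance $N'\Xi(R)$, where $R$ is the overlap matrix. Assume that $\Xi$ is smooth and symmetric with $\Xi(0)=0$. Assume also that, on positive semidefinite matrices, $\Xi$ is convex and both $\Xi$ and $\nabla\Xi$ are increasing. If half its variance is subtracted from the Hamiltonian, then $\mathbb E\ln Z/N'$ converges to

$$
\inf_\pi\Big\{\mathbb E\ln\!\iint e^{w(\alpha)\cdot\tau-\frac12\tau\cdot\nabla\Xi(\pi(1))\tau}dp(\tau)\,d\mathfrak R(\alpha)+\frac12\int_0^1\big[\pi\cdot\nabla\Xi(\pi)-\Xi(\pi)\big]ds\Big\}.
$$

Here $\pi$ is an increasing path of positive semidefinite matrices, and $\mathfrak R$ is the Ruelle cascade with uniformly distributed overlap $\alpha\wedge\alpha'$. The field $w$ is Gaussian with covariance $\nabla\Xi(\pi(\alpha\wedge\alpha'))$.

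Let $h$ be constant on each of $\nu$ equal arcs. Group one neuron from each arc into a spin $\tau\in\{0,1\}^\nu$ with prior weight $e^{h\cdot\tau}$. Up to diagonal couplings and leftover neurons, which contribute $o(N)$, the Hamiltonian $H_J$ corresponds to $\Xi(R)=\gamma^2({\rm tr}R)^2/(2\nu)$.

Then $\nabla\Xi=\gamma^2q\,{\rm Id}$ with $q={\rm tr}R/\nu$, so the coordinates of $w$ are independent. The usual cascade recursion turns the expression in braces into $\nu\mathcal P(\mu,h)$, where $\mu$ is the law of ${\rm tr}\,\pi(s)/\nu$.

Let $\rho_n$ be the step function with values $n_i$. By Gaussian concentration, almost surely

$$
\frac1N\ln\sum_{n\in\{0,1\}^N}\exp\Big[H_J(n)-\frac{\gamma^2}{4N}\Big(\sum_in_i\Big)^2+N\int h\rho_n\Big]\to W(h).\tag{A3}
$$

Both sides are 1-Lipschitz in $h\in L^1$, so (A3) extends to all $h\in L^2$. In particular, $W$ is convex. If $\mu$ is a minimizer for $h$ and $\chi_*=\sup_y\Phi_{yy}(0,y)$, then

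$$
W(h+\eta)\le\mathcal P(\mu,h+\eta)\le W(h)+\int\eta\,\Phi_y(0,h)+\frac{\chi_*}2\int\eta^2.\tag{A4}
$$

Together with convexity, this shows that $W$ is differentiable, with gradient $\Phi_y(0,h)$.

The profiles lie in a weakly compact subset of $L^2$. On such a set, a finite and Gâteaux differentiable limit (A3) implies a large deviation principle ([19], Corollary 4.6.14). Its rate is $W^*$, up to a constant.

The principle persists under the constraint $\sum_in_i=M$. Indeed, a configuration that violates the constraint by at most $\epsilon N$ can be corrected with at most $\epsilon N$ flips. This map is at most $e^{O(N\epsilon\ln(1/\epsilon))}$-to-one. It changes the exponent by $O(N\sqrt\epsilon)$, because $\|J\|\le3\gamma$ for large $N$.

On the constraint, the term $(\sum_in_i)^2$ is constant. The $U$ and $K$ terms of (1) are, up to $o(N)$, weakly continuous functionals of $\rho_n$. By Varadhan's lemma, the Gibbs weight outside any weak neighborhood of the maximizers of (5) is exponentially small. Gaussian concentration of the restricted log-partition functions shows that its average over $J$ is exponentially small as well.

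### 3. The maximizers

Let $T$ be a maximizer and put $h_0=U+K*T$. Since $W^*$ is convex, first-order variations show that $T$ also maximizes $\int h_0\tilde T-W^*(\tilde T)$ subject to $\int\tilde T=f$.

The slope of $\lambda\mapsto W(h_0+\lambda)$ runs continuously from $0$ to $1$. Choose $\lambda$ so that it equals $f$, and put $h=h_0+\lambda$. The unique unconstrained maximizer of $\int h\tilde T-W^*(\tilde T)$ is $\nabla W(h)$. It satisfies the constraint, so it equals $T$. This is (6).

Since $K$ has bounded variation, $K*T$ is Lipschitz. Equation (6) then shows that $T$ is Lipschitz, and hence that $K*T$ and $T$ are $C^1$. Differentiating (6) gives the equation in (7).

The functional $W^*$ is invariant under rearrangements of $T$. Symmetric decreasing rearrangement does not decrease the $K$ term, by the Riesz inequality on the circle [20]. It strictly increases $\int UT$ unless it leaves $T$ unchanged. So $T$ is symmetric decreasing, and therefore so is $K*T$. Thus $U'$ and $K*T'$ have the same sign, which gives the inequality in (7).

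Since $\mathcal I[T]=-\int U''T$, the sum rule (3) and the concentration of the profile give the first claim of Theorem 1(ii).

Gaussian inputs of fixed area can be parametrized so that $\partial_tU=U''$. Then $\max\mathcal F$ is locally semiconvex in $t$, hence differentiable outside a countable set. Wherever it is differentiable, its derivative is $-\mathcal I[T]$ for every maximizer. This gives the last claim of (ii).

### 4. Bounds on the susceptibility

At a solution of (6), $\mathsf E\,m_q=f$, so $f^2\le\Gamma\le f$. By (A2), $\omega=0$ on $[0,f^2)$ and $\omega=1$ on $[f,1]$. Hence $\Phi_{yy}(0,\cdot)$ is the probability density $\Phi_{yy}(f^2,\cdot)$ convolved with a Gaussian of width $f\gamma$. It follows that

$$
\chi_*\le\min\Big(\frac14,\frac1{\sqrt{2\pi}f\gamma}\Big),\qquad|\Phi_{yyy}(0,y)|\le\frac C{\gamma^2}.\tag{A5}
$$

Taking the Legendre transform of (A4) gives, for every $\tilde T$ with $\int\tilde T=f$,

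$$
\mathcal F(\tilde T)\le\mathcal F(T)-\tfrac12(\chi_*^{-1}-\kappa)\int(\tilde T-T)^2 .
$$

With (A5), this proves the uniqueness claim and (8).

Next, integrate (A1), using $\Phi_{yy}(1,Y_1)=m_1(1-m_1)$ and (A2):

$$
\int\chi=f-\int q\,d\mu=\int_0^f\omega\,dq .\tag{A6}
$$

By (A5), the right side is at most $C/\gamma$. The drift accumulated by $Y$ before time $f$ therefore lies in $[0,C\gamma]$.

Put $y_0=\gamma^2f/2$. Since $\omega=1$ on $[f,1]$, we have $m_f=1/(1+e^{y_0-Y_f})$. The martingale property now shows that $\Phi_y(q,y_0+\gamma s)$ tends to $0$ as $s\to-\infty$ and to $1$ as $s\to\infty$. The convergence is uniform in $q\le f$ and $\gamma\ge1$. We use this twice:

- At $q=0$, it gives $|h-y_0|\le C\gamma$, because $T$ takes the value $f$ and $h$ has bounded oscillation.
- At $q=f^2$, it shows that $\Phi_{yy}(f^2,\cdot)$ has mass at least $\frac12$ within $C\gamma$ of $y_0$.

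The Gaussian convolution then gives $\chi\ge c/\gamma$.

Finally, (A5) gives $\chi(x)=\int\chi+O(\gamma^{-2})$, and (7) gives $T'=\chi U'+O(\gamma^{-2})$. With (A6), this proves Theorem 1(iv).

## Appendix B: Distance between two replicas

Let $e_i=|n_i^1-n_i^2|$ and $D=N^{-1}\sum_ie_i$. We prove that, for large $\gamma$ and $N$,

$$
\mathbb E\langle\sqrt D\rangle\le CL^{9/2}/\gamma.\tag{B1}
$$

### 1. Integration by parts

For $G(n,J)$ Lipschitz in $J$, Eq. (13) gives

$$
\mathbb E\langle G(n^1)(n_i^1-n_i^2)\rangle=\mathbb E\langle\zeta_iG-\partial_iG\rangle.\tag{B2}
$$

Replacing $G$ by $(2n_i-1)G$, we obtain

$$
\mathbb E\langle e_i\,G(n^1)\rangle\le\mathbb E\langle|\zeta_iG|+|\partial_iG|\rangle.\tag{B3}
$$

In particular, $\mathbb E\langle D\rangle\le C/\gamma$.

### 2. Regular couplings and stable configurations

Put $\delta_0=L/\gamma^2$. For $k\ge\delta_0N$, there are at most $(eN/k)^k\le e^{3kL}$ sets of at most $k$ neurons.

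For a family of disjoint pairs of neurons, let $v_p$ be the difference of the two unit vectors of pair $p$. Put $Q_{pp'}=v_p^{\rm T}Jv_{p'}$ for $p\ne p'$, and $Q_{pp}=0$. Call $J$ *regular* if:

- (R1) for all $k\ge\delta_0N$, every principal submatrix of size at most $k$ has norm at most $C\gamma\sqrt{kL/N}$;
- (R2) every family of $j\ge\delta_0N$ disjoint pairs satisfies $\sum Q_{pp'}^2\ge\gamma^2j^2/N$;
- (R3) $\max|J_{ij}|\le N^{-1/4}$.

These properties hold with probability $1-o(1)$. For (R1), the norm of a block has mean $O(\gamma\sqrt{k/N})$ and Gaussian tails of variance $O(\gamma^2/N)$, so a union bound applies. For (R2), the entries $Q_{pp'}$ with $p<p'$ are independent with variance $4\gamma^2/N$. The failure probability for one family is thus at most $e^{-cj^2}$, and there are at most $N^{2j}$ families. Property (R3) is immediate.

Call $n$ *stable* if, for every $k\ge\delta_0N$, no configuration within Hamming distance $k$ is more than $e^{4kL}$ times as probable as $n$. Summing over the more probable configuration shows that unstable configurations have total weight at most $\sum_{k\ge\delta_0N}e^{-kL}=o(1)$.

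Let $J$ be regular and $n$ stable, and let $\ell=Jn$ be the vector of local fields. Consider a move $\Delta$ that preserves the total activity and flips at most $k$ neurons, where $k\ge\delta_0N$. The $U$ and $K$ terms change by at most $Ck$, so

$$
H_J(n+\Delta)-H_J(n)=\ell\cdot\Delta+\tfrac12\Delta^{\rm T}J\Delta\le CkL.\tag{B4}
$$

By (R1) and $L\le\gamma\sqrt{kL/N}$,

$$
\ell\cdot\Delta\le b(k):=C_0\gamma k\sqrt{kL/N}.\tag{B5}
$$

If $n+\Delta$ is also stable, then likewise $\ell\cdot\Delta\ge-b(k)$.

### 3. Few neurons are close to threshold

Fix $\delta\in[\delta_0,c_1L^{-4}]$ and set

$$
a=\frac{8\,b(2\delta N)}{\delta N}=C\gamma\sqrt{\delta L},\qquad j=\lceil C_1\delta NL^2\rceil,\qquad k=\lceil C_2jL^2\rceil .
$$

The constants $C_1,C_2$ are chosen below. We then take $c_1$ so small that $k\le\min(M,N-M)$.

Let $\alpha$ be the $k$th smallest field among the active neurons, and $\beta$ the $k$th largest among the silent ones. We claim that, for regular $J$ and stable $n$,

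$$
\alpha-\beta\ge3a.\tag{B6}
$$

Pair the $k$ active neurons of smallest field with the $k$ silent neurons of largest field. Orient $v_p$ so that adding it to $n$ swaps the states of pair $p$.

By (R1) and (R3), the full $k\times k$ matrix $Q$ has norm at most $C\gamma\sqrt{kL/N}$. Averaging over subfamilies, we find one with $j$ pairs on which

$$
\sum Q_{pp'}\ge-C\gamma j^2\sqrt{L/(kN)}.
$$

Restrict $Q$ to this subfamily. Its norm $w$ is at most $C\gamma\sqrt{jL/N}$.

We choose the move by Gaussian rounding [21]. Draw a centered Gaussian vector with covariance ${\rm Id}+Q/w$, and let $z_p\in\{0,1\}$ indicate that its $p$th coordinate is positive. For $p\ne p'$, the mean of $z_pz_{p'}$ is $\frac14+\frac1{2\pi}\arcsin(Q_{pp'}/w)$. Since $t\arcsin t\ge t^2$, some $z$ satisfies

$$
z^{\rm T}Qz\ge\frac14\sum Q_{pp'}+\frac1{2\pi w}\sum Q_{pp'}^2\ge\frac{c\,\gamma j^{3/2}}{\sqrt{NL}} .
$$

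The last step uses (R2) and holds once $C_2$ is large.

For $\Delta=\sum_pz_pv_p$, we have $\ell\cdot\Delta\ge-j(\alpha-\beta)_+$. By (R3), $\Delta^{\rm T}J\Delta=z^{\rm T}Qz+o(N)$. Hence (B4) gives

$$
(\alpha-\beta)_+\ge c\gamma\sqrt{j/(NL)}-CL .
$$

Since $L\le\gamma\sqrt{\delta L}$, this proves (B6) once $C_1$ is large.

### 4. Replicas differ on neurons close to threshold

For all $n$ and $J$, define

$$
G_i=\begin{cases}\min\{1,(\alpha-\ell_i)_+/a\},&n_i=1,\\ \min\{1,(\ell_i-\beta)_+/a\},&n_i=0.\end{cases}
$$

At most $2k$ of the $G_i$ are nonzero. Since $0\le\partial_i\ell_{i'}\le2$ for all $i,i'$, we have $\sum_i|\partial_iG_i|\le4k/a$ for almost every $J$. Summing (B3) over $i$ and using the Cauchy–Schwarz inequality gives

$$
\mathbb E\Big\langle\sum_ie_iG_i(n^1)\Big\rangle\le\frac{C\sqrt{kN}}\gamma+\frac{4k}a\le\frac{CN\sqrt\delta\,L^{7/2}}\gamma.\tag{B7}
$$

Now let $J$ be regular, and let $n^1,n^2$ be stable with $\delta<D\le2\delta$. Put $\Delta=n^2-n^1$, and let $F$ be its support. Fields and states below refer to $n^1$.

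Choose a smallest set $F_0\subset F$ that contains every $i\in F$ with $G_i=1$ and has equally many active and silent neurons. On $F\setminus F_0$, active neurons have $\ell_i>\alpha-a$, and silent ones have $\ell_i<\beta+a$. By (B5) and (B6),

$$
-b(2\delta N)\le\sum_{F_0}\ell_i\Delta_i+\sum_{F\setminus F_0}\ell_i\Delta_i\le b(2\delta N)-\tfrac a2|F\setminus F_0| .
$$

Thus $|F\setminus F_0|\le\delta N/2$, so $|F_0|\ge\delta N/2$. At least half the neurons of $F_0$ have $G_i=1$, whence $\sum_ie_iG_i\ge\delta N/4$. Comparison with (B7) yields

$$
\mathbb E\langle\mathbf 1(\delta<D\le2\delta)\rangle\le\frac{CL^{7/2}}{\gamma\sqrt\delta}+o(1).
$$

For $\delta>c_1L^{-4}$, the same bound follows from $\mathbb E\langle D\rangle\le C/\gamma$ and Markov's inequality. Multiply by $\sqrt{2\delta}$ and sum over the $O(L)$ dyadic values of $\delta$ between $\delta_0$ and $1$. Distances below $\delta_0$ contribute at most $\sqrt L/\gamma$. This proves (B1).

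## Appendix C: Fluctuations of odd observables

We prove Proposition 3 by an exchange argument in the spirit of Stein's method. Take $\xi=0$. Sums over $i$ now run over $0<i<N/2$. With $d_i=n_i-n_{-i}$, we have $X_u=N^{-1/2}\sum_iu_id_i$.

### 1. Exchanging two mirror neurons

The $U$ and $K$ terms of (1) consist of a part that is invariant under $n_i\leftrightarrow n_{-i}$, plus $d_iB_i/\sqrt N$, where

$$
B_i=\frac1{2\sqrt N}\sum_{j\ne\pm i}\big[K(r_i-r_j)-K(r_i+r_j)\big]n_j .
$$

Note that $B_i=\|K\|_\infty X_u$ for some admissible $u$.

Multiply the term $d_iB_i/\sqrt N$ by a parameter $t\in[0,1]$. This changes all probabilities by at most a constant factor. At $t=0$, the disorder-averaged law of the replicas is invariant under the simultaneous exchange $n_i\leftrightarrow n_{-i}$, because the law of $J$ is permutation invariant.

Suppose $G(n^1,n^2)$ changes sign under this exchange. Its average then vanishes at $t=0$, and integrating the derivative in $t$ gives

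$$
|\mathbb E\langle G\rangle|\le\frac C{\sqrt N}\sum_{l=1,2}\mathbb E\big\langle|G|\,|d_i^lB_i^l-d_i^3B_i^3|\big\rangle.\tag{C1}
$$

If $G$ depends only on $n^1$, only the term $l=1$ is present.

### 2. Second moment

Let $A$ be the maximum of $\mathbb E\langle X_u^2\rangle$ over admissible $u$, and let $X$ attain it. Write $X_{(i)}$ for $X$ with its $i$th term removed. Applying (C1) to $G=d_iX_{(i)}$ gives

$$
A\le1+\frac CN\sum_i\mathbb E\Big\langle|X_{(i)}^1|\big(|B_i^1-B_i^2|+(e_i+e_{-i})|B_i^1|\big)\Big\rangle.\tag{C2}
$$

By (B2), every admissible $u$ satisfies

$$
\mathbb E\langle(X_u^1-X_u^2)^2\rangle=2N^{-1/2}\,\mathbb E\big[(u\cdot\zeta)\langle X_u\rangle\big]\le C\sqrt A/\gamma .
$$

The first part of the sum in (C2) is therefore at most $CA^{3/4}\gamma^{-1/2}$.

By (B3) and the Cauchy–Schwarz inequality, the second part is at most

$$
C\sqrt A\,\Big(\mathbb E\big\langle N^{-1}|\zeta|^2(|X|+1)^2\big\rangle\Big)^{1/2}\le C(A+1)/\gamma+o(1).
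$$

Here we used $|X|\le\sqrt N$ and the fact that $|\zeta|^2/N$ has exponentially small tails above $C/\gamma^2$. Altogether,

$$
A\le1+CA^{3/4}\gamma^{-1/2}+C(A+1)/\gamma+o(1).
$$

For large $\gamma$ this forces $A\le2$, which is (11).

### 3. First absolute moment

For admissible $u$, put $Y=X_u^1-X_u^2$ and $c_i=d_i^1-d_i^2$. Let $Y_{(i)}$ be $Y$ with its $i$th term removed. Let $\varphi(y)$ be $y/\sqrt D$ clipped to $[-1,1]$, with $\varphi=0$ if $D=0$.

We have $|c_i|\le e_i+e_{-i}$ and $\sum_ic_i^2\le2ND$. Since $\varphi$ has Lipschitz constant $D^{-1/2}$,

$$
|Y|\le Y\varphi(Y)+\sqrt D\le N^{-1/2}\sum_iu_i\,c_i\varphi(Y_{(i)})+3\sqrt D .
$$

The exchange leaves $D$ and $Y_{(i)}$ unchanged and reverses $c_i$. So (C1) applies and gives

$$
|\mathbb E\langle c_i\varphi(Y_{(i)})\rangle|\le\frac C{\sqrt N}\sum_{l=1}^3\mathbb E\langle(e_i+e_{-i})|B_i^l|\rangle\le\frac C{\gamma\sqrt N}.
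$$

The last step follows from (B3) and (11). For $l=3$, we first use $e_i\le|n_i^1-n_i^3|+|n_i^2-n_i^3|$.

Hence $\mathbb E\langle|Y|\rangle\le3\,\mathbb E\langle\sqrt D\rangle+C/\gamma$. Take $u_i=U'(-r_i)/\|U'\|_\infty$, so that $\langle|S|\rangle\le C\sqrt N\langle|Y|\rangle$. Then (B1) gives (10) at $\xi=0$.

A shift of $\xi$ by less than $1/N$ changes $S^1-S^2$ by $O(1)$ and the probabilities by a bounded factor. Thus (10) holds for all $\xi$.
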